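# Random shallow-water waveguides without the forward scattering approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a diffusion limit for the full Helmholtz equation in an open waveguide with a random section of strength $\sqrt\varepsilon$ and length $L/\varepsilon$. No backward wave and no part of the spectrum is discarded. The limit describes transmission, reflection and the angular distribution of the radiated power. The guided scattering matrix converges at rate $\varepsilon^{1/2-\delta}$. Away from cutoff frequencies, and when every guided mode radiates, the underlying reduction to finitely many modes holds for lengths up to any power of $1/\varepsilon$.

## 1. Known results and what is new

Mode coupling in a random ocean was studied by Kohler and Papanicolaou [KP]. Gomez [G1, Theorems 4.1 and 4.2] proved a limit theorem that includes guided, radiating and evanescent modes. He deduced coupled power equations and exponential decay of the mean guided power [G1, Theorem 5.1].

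His theorem concerns a simplified equation:

* All backward-going amplitudes are deleted. This is the *forward scattering approximation*. Section 3.4 of [G1] explains why the method does not handle the full system.
* A spectral band $(-\xi,\xi)$ is deleted, and $\xi\to0$ only after $\varepsilon\to0$.

In addition, the medium is Gaussian and Markovian, and the wavenumbers are nonresonant. There is no rate of convergence. The radiating amplitudes converge only weakly, so the radiated power is lost in the limit.

Later work treats rough boundaries [G2], coupled guides [BG], and mixing media and power fluctuations [Ga]. These papers also work with the forward system. Section 5 of [Ga] states, with reference to [G1], that the approximation holds for power spectra with compact support or fast decay. It also notes that the limit does not describe the radiated power. Limits with backscattering are known for closed waveguides and strips, which have no radiating continuum [GS, BD, SV]. I know of no earlier proof for the full equation in an open waveguide.

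This paper proves the following.

1. **The limit theorem for the exact equation.** It holds at every frequency with a guided mode, for any bounded index profile in the water layer and for general mixing media. It needs no nonresonance condition and comes with a rate.
2. **The limit law of the radiated power**, resolved by direction.
3. **Error bounds for polynomially long sections**, far beyond the length $1/\varepsilon$.
4. **Exponential decay with backscattering**, and a necessary and sufficient condition for the coupled power equations of [G1] to be exact. For the random media of [G1], this condition always fails.

I do not claim that the rate is optimal, and I do not obtain a closed formula for the decay rate of the mean power with backscattering.

The method is to eliminate the whole continuous spectrum by a Feshbach–Schur reduction. The resulting nonlocal terms are bounded uniformly over a Sobolev ball. The bounds therefore apply to the solution of the boundary value problem, although that solution depends on the entire medium.

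## 2. Setting and results

### 2.1 The model

Fix $k,d>0$ and a bounded real function $n_0$ on $(0,\infty)$ with $n_0=1$ for $x>d$. The Pekeris profile of [G1] is an example. We study
$$\Delta u+k^2n_0^2(x)u+Q_Lu=0\quad(x>0,\ z\in\mathbb R),\qquad u(0,z)=0,$$
where
$$Q_L=\sqrt\varepsilon\,q\,\mathbf 1_{\Omega_L},\qquad \Omega_L=(0,d)\times(0,L/\varepsilon).$$
In the notation of [G1], $q=k^2V$.

**Assumption.** The field $q$ on $[0,d]\times\mathbb R$ is real, continuous, centered and stationary in $z$. The variable $\sup_{[0,d]\times[0,1]}|q|$ has all moments. The strong mixing coefficient $\mathrm{mix}(s)$ between $\{z\le0\}$ and $\{z\ge s\}$ decays faster than every power of $s$.

The Gaussian field of [G1], with covariance $\gamma_0(x,x')e^{-a|z-z'|}$, satisfies this assumption. Fernique's theorem gives the moments, and the Kolmogorov–Rozanov theorem gives $\mathrm{mix}(s)\le e^{-as}$.

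We use the standard spectral decomposition of the Dirichlet operator $\partial_x^2+k^2n_0^2$. It has finitely many simple eigenvalues $\beta_1^2>\dots>\beta_N^2>k^2$, with $\beta_j>0$ and real normalized eigenfunctions $\phi_j$. We assume $N\ge1$.

Let $y(x,\gamma)$ solve $y''+k^2n_0^2y=\gamma y$, $y(0)=0$, $y'(0)=1$. It is entire in $\gamma$. For $\gamma<k^2$, the generalized eigenfunctions normalized for the measure $d\gamma$ are
$$\psi_\gamma=\Big(\frac{\nu}{\pi D(\gamma)}\Big)^{1/2}y(\cdot,\gamma),\qquad \nu=\sqrt{k^2-\gamma},\qquad D(\gamma)=\nu^2y(d,\gamma)^2+y'(d,\gamma)^2 .$$
We call $k$ a *cutoff* if $y'(d,k^2)=0$.

Mode indices run over $\{\pm1,\dots,\pm N\}$, with $\beta_{-j}=-\beta_j$, $\phi_{-j}=\phi_j$ and $\sigma_j=\operatorname{sign}j$. Put
$$e_j(x,z)=(2|\beta_j|)^{-1/2}\phi_j(x)e^{i\beta_jz},\qquad (\mathcal Ea)(x,z)=\sum_ja_j(\varepsilon z)e_j(x,z).$$
Let $P_\pm$ project $\mathbb C^{2N}$ onto the indices of sign $\pm$, and let $J=P_+-P_-$. Inner products are antilinear in the first argument.

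With $s=z-z'$ and $\rho(\gamma)=\psi_\gamma(x)\psi_\gamma(x')$, the outgoing Green function of $-\Delta-k^2n_0^2$ is
$$G=i\sum_{j:\,\sigma_js>0}e_j(x,z)\overline{e_j(x',z')}+K,$$
$$K(x,x',s)=i\int_0^ke^{i\beta|s|}\rho(\beta^2)\,d\beta+\int_0^\infty e^{-\tau|s|}\rho(-\tau^2)\,d\tau. \tag{1}$$
The exact scattering problem is the Lippmann–Schwinger equation in $L^2(\Omega_L)$:
$$u=\mathcal E\alpha+h+GQ_Lu. \tag{2}$$
Here $\alpha\in\mathbb C^{2N}$ lists the incoming guided amplitudes, and $h$ is a deterministic non-guided incident field. Lemma 2 shows that (2) always has a unique solution.

The exact guided amplitudes, for $0\le t\le L$, are
$$X^\varepsilon_j(t)=\alpha_j+i\langle \mathbf 1_{\Omega_t}e_j,Q_Lu\rangle\quad(j>0),\qquad X^\varepsilon_j(t)=\alpha_j+i\langle \mathbf 1_{\Omega_L\setminus\Omega_t}e_j,Q_Lu\rangle\quad(j<0).$$
They satisfy
$$u=\mathcal EX^\varepsilon+h+KQ_Lu,\qquad P_+X^\varepsilon(0)+P_-X^\varepsilon(L)=\alpha. \tag{3}$$
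For $h=0$, the scattering matrix is defined by $S^\varepsilon(L)\alpha=P_+X^\varepsilon(L)+P_-X^\varepsilon(0)$. Its transmission and reflection blocks are $T^\varepsilon=S^\varepsilon_{++}$ and $R^\varepsilon=S^\varepsilon_{-+}$.

The scattered power radiated at angle $\arccos(\beta/k)$ to the axis is described by the measure
$$\mu^\varepsilon(d\beta)=\big|\langle\psi_{\beta^2}(x)e^{i\beta z},Q_Lu\rangle\big|^2\,d\beta\qquad\text{on }[-k,k].$$

### 2.2 Effective coefficients

Define
$$c_{jl}(z)=\frac{\int_0^d\phi_j\phi_l\,q(x,z)\,dx}{2\sqrt{|\beta_j\beta_l|}},\qquad c_j(\beta,z)=\frac{\int_0^d\phi_j\psi_{\beta^2}\,q(x,z)\,dx}{\sqrt{2|\beta_j|}},$$
and the Hermitian matrix $B_{jl}(z)=c_{jl}(z)e^{i(\beta_l-\beta_j)z}$. The following quantities are nonnegative by Bochner's theorem:
$$\Gamma_{jl}=\int_{\mathbb R}\mathbb E[c_{jl}(s)c_{jl}(0)]\cos((\beta_l-\beta_j)s)\,ds,$$
$$\lambda_j(\beta)=\int_{\mathbb R}\mathbb E[c_j(\beta,s)c_j(\beta,0)]\cos((\beta-\beta_j)s)\,ds,\qquad \Lambda_j=\int_{-k}^k\lambda_j(\beta)\,d\beta .$$
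Put $\Lambda=\operatorname{diag}(\Lambda_j)$ and $\Lambda_*=\min_j\Lambda_j$.

For a kernel $\mathcal K(x,x',s)$, let $\Theta[\mathcal K]$ be the diagonal matrix with entries
$$\Theta[\mathcal K]_j=\frac1{2|\beta_j|}\int_{\mathbb R}\int_0^d\!\!\int_0^d\phi_j(x)\phi_j(x')\,\mathcal K(x,x',s)\,\mathbb E[q(x,s)q(x',0)]\,e^{-i\beta_js}\,dx\,dx'\,ds .$$
Write $\Theta=\Theta[K]$. For $g\in C^\infty[-k,k]$, put $K_g=\int_{-k}^kg(\beta)e^{i\beta s}\rho(\beta^2)\,d\beta$. Then $\Theta[K_g]_j=\int g\lambda_j\,d\beta$.

The kernel $K$ is even in $s$ and symmetric in $x,x'$, and $2\operatorname{Im}K=K_1$. Hence $\Theta_{-j}=\Theta_j$ and $2\operatorname{Im}\Theta=\Lambda$.

The *reduced equation* is
$$\frac{dM^\varepsilon}{dt}=iJ\big(\varepsilon^{-1/2}B(t/\varepsilon)+\Theta\big)M^\varepsilon,\qquad M^\varepsilon(0)=I. \tag{4}$$
Its limit will be the Itô equation
$$dM=iJ\,dH\,M+AM\,dt,\qquad M(0)=I. \tag{5}$$
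Here $A$ is diagonal, with
$$A_j=i\sigma_j\Theta_j-\sum_l\sigma_j\sigma_l\int_0^\infty\mathbb E[c_{jl}(s)c_{jl}(0)]e^{i(\beta_l-\beta_j)s}ds,$$
and $H$ is the Hermitian matrix Brownian motion with
$$\mathbb E[H_{jl}(1)H_{j'l'}(1)]=\mathbf 1_{\{\beta_l-\beta_j+\beta_{l'}-\beta_{j'}=0\}}\int_{\mathbb R}\mathbb E[c_{jl}(s)c_{j'l'}(0)]e^{i(\beta_l-\beta_j)s}ds. \tag{6}$$
This is a valid covariance, since it is the limiting covariance of $z^{-1/2}\int_0^zB$.

Every solution $X(t)=M^\varepsilon(t)v$ satisfies the flux identity
$$\Phi(X(t))=\Phi(X(0))-\int_0^tX^*\Lambda X\,dt',\qquad \Phi(X)=X^*JX. \tag{7}$$
By Proposition 3 below, (7) also holds for $M$. Taking $P_+v=0$ shows that, for $m=M^\varepsilon(t)$ or $m=M(t)$,
$$\|m_{--}^{-1}\|\le1,\qquad \|m_{+-}m_{--}^{-1}\|\le1. \tag{8}$$
Thus the reduced and the limiting boundary value problems have the unique solutions
$$\widetilde X^\varepsilon(t)=M^\varepsilon(t)\big(P_++P_-M^\varepsilon(L)\big)^{-1}\alpha,\qquad X^0(t)=M(t)\big(P_++P_-M(L)\big)^{-1}\alpha .$$
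Their scattering matrices are $\widetilde S^\varepsilon=\mathcal S(M^\varepsilon)$ and $S=\mathcal S(M)$, where
$$\mathcal S(m)=(P_+m+P_-)(P_++P_-m)^{-1}.$$
Both are contractions by (7). We write $T=S_{++}$ and $R=S_{-+}$.

### 2.3 Results

As in random matrix theory, $Y\prec Z$ means that for all $\delta,p>0$ we have $Y\le\varepsilon^{-\delta}Z$ outside an event of probability $O(\varepsilon^p)$. **When there are parameters, the exceptional event is the same for all their values.**

**Theorem 1 (reduction of the exact equation).** Let $L_*$ be a positive integer. Assume one of the following:

* **(I)** $L_*$ is fixed.
* **(II)** $k$ is not a cutoff, $\Lambda_*>0$, and $L_*\le\varepsilon^{-c_0}$ for an arbitrary fixed $c_0$.

Let $\|h\|_{L^2(\Omega_{L_*})}\prec1$, and fix $g\in C^\infty[-k,k]$. Then, for all $0<L\le L_*$ and $|\alpha|\le1$,
$$\sup_{t\le L}|X^\varepsilon(t)-\widetilde X^\varepsilon(t)|\prec\sqrt\varepsilon,\qquad \|u-\mathcal E\widetilde X^\varepsilon\|_{L^2(\Omega_L)}\prec1,$$
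$$\Big|\int g\,d\mu^\varepsilon-\sum_j\int_0^L|\widetilde X^\varepsilon_j|^2dt\int g\lambda_j\,d\beta\Big|\prec\sqrt\varepsilon .$$

For comparison, a guided wave of unit amplitude has norm of order $\varepsilon^{-1/2}$ on $\Omega_1$. By Lemma 1, the hypothesis on $h$ covers a point source in the water at $z<0$.

**Theorem 2 (diffusion limit).**

(a) As $\varepsilon\to0$, $S^\varepsilon(\cdot)$ converges in law to $S(\cdot)$, uniformly on compact intervals. For fixed $L$, smooth $f$ and every $\delta>0$,
$$|\mathbb Ef(S^\varepsilon(L))-\mathbb Ef(S(L))|\le C\varepsilon^{1/2-\delta}.$$

(b) Fix $L$ and $\alpha$, and let $h$ be as in Theorem 1. Then $(X^\varepsilon,\mu^\varepsilon)$ converges in law to $(X^0,\mu)$, where
$$\mu(d\beta)=\sum_j\Big(\int_0^L|X^0_j|^2dt\Big)\lambda_j(\beta)\,d\beta .$$
The topology is uniform for the paths and weak for the measures.

(c) In case (II), for all $L\le L_*$,
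$$\big(\|T^\varepsilon(L)\|-e^{-\Lambda_*L/2}\big)_+\prec\sqrt\varepsilon .$$
The limit $R_\infty=\lim_{L\to\infty}R(L)$ exists almost surely. Moreover, $R^\varepsilon(L_\varepsilon)\to R_\infty$ in law whenever $L_\varepsilon\to\infty$ at most polynomially in $1/\varepsilon$.

**Theorem 3 (decay and the forward approximation).**

(a) Consider the graph on $\{\pm1,\dots,\pm N\}$ with edges $\{j,l\}$ such that $\Gamma_{jl}>0$. If each component contains an index $l$ with $\Lambda_l>0$, then $\mathbb E\|T(L)\|^2\le Ce^{-cL}$ for some $c>0$.

(b) Let $\vartheta=\sum_{j>0}\Lambda_j+\sum_{j,l>0}\Gamma_{-j,l}$. Then $\mathbb E\log|\det T(L)|^2=-\vartheta L$ for every $L$, and $L^{-1}\log|\det T(L)|^2\to-\vartheta$ almost surely.

(c) The coupled power equations of [G1] are
$$\mathcal T_j'=-\Lambda^c_j\mathcal T_j+\sum_{n>0}\Gamma_{jn}(\mathcal T_n-\mathcal T_j),\qquad \Lambda^c_j=\int_0^k\lambda_j(\beta)\,d\beta\qquad(j>0). \tag{9}$$
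The true limiting powers $\mathcal T_j(L)=\mathbb E|T_{jl}(L)|^2$ satisfy (9) for every $l>0$ if and only if
$$\Gamma_{-j,l}=0\quad\text{and}\quad\int_{-k}^0\lambda_j(\beta)\,d\beta=0\qquad\text{for all }j,l>0. \tag{10}$$

(d) For every nonzero field with covariance $\gamma_0(x,x')e^{-a|z-z'|}$, each $\lambda_j$ is positive almost everywhere. Hence $\Lambda_*>0$ and (10) fails.

The hypothesis of (a) is implied by that of [G1, Theorem 5.1], namely irreducible forward coupling and some $\Lambda_j^c>0$. The second condition in (10) excludes backward radiation. It is absent from the criterion proposed in [G1, Section 3.4].

## 3. The Green function

Put $w(s)=\min(|s|^{-1/4},|s|^{-1/2})$.

**Lemma 1.** Uniformly in $x,x'\in[0,d]$, we have $|K|+|K_g|\le Cw(s)$. If $k$ is not a cutoff, then also $|K|+|K_g|\le C|s|^{-3/2}$ for $|s|\ge1$.

*Proof.* The function $D$ is entire and is positive for $\gamma<k^2$. If $k$ is not a cutoff, then $D(k^2)>0$. At a cutoff, $y(d,k^2)\ne0$, so $D$ has a simple zero at $k^2$. Therefore, on $[-k,k]$,
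$$\rho(\beta^2)=(k^2-\beta^2)^{\pm1/2}\times(\text{a smooth function of }\beta),$$
uniformly in $x,x'$, with the minus sign exactly at cutoffs.

Split an oscillatory integral with such an amplitude at distance $1/|s|$ from the endpoints, and integrate by parts on the rest. This bounds $K_g$ and the first integral in (1) by $C(1+|s|)^{-1/2}$.

Next, $(\nu^2y^2+y'^2)'=-2k^2(n_0^2-1)yy'$. For $\nu\ge k$, Gronwall's inequality gives $\nu^2y(x,\gamma)^2\le CD(\gamma)$ on $[0,d]$. Hence
$$|\rho(-\tau^2)|\le C(1+\tau)^{-1}\le C\min(\tau^{-3/4},\tau^{-1/2}).$$
This bounds the second integral in (1) by $Cw(s)$.

Now suppose that $k$ is not a cutoff. Then $\rho(k^2)=0$, and $\partial_\beta[\rho(\beta^2)]$ has inverse square root singularities. One further integration by parts gives $K_g=O(|s|^{-3/2})$. It also shows that the first term of (1) is $-\rho(0)/|s|+O(|s|^{-3/2})$. Since $|\rho(-\tau^2)-\rho(0)|\le C\tau$, the second term is $\rho(0)/|s|+O(s^{-2})$. The leading terms cancel. ∎

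The uniqueness argument in the next lemma follows the analyticity idea of Hazard [H].

**Lemma 2.** Equation (2) is uniquely solvable for every realization. If $h=0$, then
$$|S^\varepsilon\alpha|^2+\mu^\varepsilon([-k,k])=|\alpha|^2 .$$
Moreover, $S^\varepsilon$ is continuous in $L$, and $S^\varepsilon_{jl}=S^\varepsilon_{-l,-j}$.

*Proof.* Let $u$ solve (2) with $h=0$. Put $f=Q_Lu$ and $v_j=\langle e_j,f\rangle$, so that the outgoing amplitudes are $\alpha+iv$. The number $\langle f,u\rangle$ is real, and $2\operatorname{Im}G=\sum_je_j\otimes\bar e_j+K_1$. Hence
$$0=-2\operatorname{Im}(\alpha^*v)+|v|^2+\mu^\varepsilon([-k,k]),$$
which is the energy identity.

If also $\alpha=0$, then $\mu^\varepsilon=0$. The entire function $F(\beta)=\iint e^{-i\beta z}y(x,\beta^2)f\,dx\,dz$ then vanishes on $(-k,k)$, and hence everywhere.

For $z>L/\varepsilon$, the modal coefficients of $Gf$ are multiples of $F(\beta_j)$, $F(\beta)$ and $F(i\tau)$. So $Gf$ vanishes there. But $Gf$ is an $H^2_{\rm loc}$ solution of a Schrödinger equation with bounded potential in the half-plane. By unique continuation, $u=Gf=0$.

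By Lemma 1, $GQ_L$ is Hilbert–Schmidt and norm continuous in $L$. The Fredholm alternative now gives existence, and continuity follows.

Finally, $S^\varepsilon_{jl}=\delta_{jl}+i\int e_{-j}\,Q_L(1-GQ_L)^{-1}e_l$, and $Q_L(1-GQ_L)^{-1}$ equals its transpose. ∎

## 4. The reduced equation

**Proposition 3.** Fix $L_0$.

(a) $M^\varepsilon\to M$ in law in $C[0,L_0]$.

(b) We have $\sup_{[0,L_0]}\|(M^\varepsilon)^{\pm1}\|\prec1$, and $\|(M^\varepsilon)^{\pm1}\|_{C^\theta[0,L_0]}\prec\varepsilon^{1/2-\theta}$ for $\frac12<\theta<1$.

(c) If $f$ is smooth and bounded, with derivatives of polynomial growth, then $|\mathbb Ef(M^\varepsilon(L_0))-\mathbb Ef(M(L_0))|\le C\sqrt\varepsilon$.

*Proof.* We use perturbed test functions [Ku]. Write $m(z)=M^\varepsilon(\varepsilon z)$ and $iJB(z)=\xi_a(z)E_a$. Here $(E_a)$ is a real basis of the complex matrices, and repeated indices are summed. Let $\partial_a$ and $\partial_\Theta$ be the derivatives along the vector fields $E_am$ and $iJ\Theta m$.

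*Correctors.* Let $\mathbb E_z$ be conditional expectation for the usual augmentation of the filtration of $q$. If $Y$ depends only on the medium beyond $z+s$, McLeish's inequality [Mc] gives
$$\|\mathbb E_zY-\mathbb EY\|_p\le C\,\mathrm{mix}(s/2)^{1/(2p)}\|Y\|_{2p}.$$
So $\chi_a(z)=\int_z^\infty\mathbb E_z\xi_a(z')\,dz'$ is bounded in every $L^p$. The function
$$C_{ab}(z)=\mathbb E[\chi_a(z)\xi_b(z)]=\int_0^\infty\mathbb E[\xi_a(z+s)\xi_b(z)]\,ds$$
is a trigonometric polynomial. Let $\bar C_{ab}$ be its mean, and put
$$\chi_{ab}(z)=\int_z^\infty\big(\mathbb E_z[\chi_a\xi_b(z')]-C_{ab}(z')\big)dz'-\int_0^z\big(C_{ab}(z')-\bar C_{ab}\big)dz'.$$
This too is bounded in every $L^p$. Indeed, $(\mathbb E_z-\mathbb E)[\xi_a(z'+s)\xi_b(z')]$ decays rapidly in $z'-z$ by McLeish's inequality. It also decays rapidly in $s$, as one sees by conditioning first at $z'$.

The processes $\chi_a+\int_0^z\xi_a$ and $\chi_{ab}+\int_0^z(\chi_a\xi_b-\bar C_{ab})$ are martingales, and we take càdlàg versions. By Doob's inequality, the variables
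$$\Xi_n=1+\max_{a,b}\sup_{[n,n+1]}\big(|\xi_a|+|\chi_a|+|\chi_{ab}|\big)$$
have all moments bounded uniformly in $n$. Hence $\Xi=\max_{n\le L_0/\varepsilon}\Xi_n$ satisfies $\mathbb E\,\Xi^p\le C_p/\varepsilon$ for every $p$.

*An approximate Itô formula.* We have
$$\partial_b\partial_aF=F''[E_am,E_bm]+F'[E_aE_bm].$$
It follows that $\mathcal L=\partial_\Theta+\bar C_{ab}\partial_b\partial_a$ is the generator of (5). The off-diagonal drift terms have mean zero because the $\beta_j$ are distinct.

Let $\tau$ be the first $z$ at which the Frobenius norm $|m(z)|$ reaches $1/\varepsilon$, capped at $L_0/\varepsilon$. For smooth $F(t,m)$, apply the product rule to
$$F+\sqrt\varepsilon\,\chi_a\partial_aF+\varepsilon\,\chi_{ab}\partial_b\partial_aF$$
along $(\varepsilon z,m(z))$. The terms of order $\sqrt\varepsilon$ cancel, and we find that
$$F(\varepsilon z,m(z))+r_1(z)-\varepsilon\int_0^z\big((\partial_t+\mathcal L)F+r_2\big)dz' \tag{11}$$
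is a martingale when stopped at $\tau$. Here $|r_1|+|r_2|\le C\sqrt\varepsilon\,\Xi_{\lfloor z\rfloor}^2[F]$, where $[F]$ is the sum of the absolute values of the derivatives of $F$ of order at most three along $\partial_t$ and the $\partial_a$.

*Moments.* Take $F=|m|^{2p}$ with $p\in\mathbb N$, so that $[F]\le CF$. On $\{\Xi\le\varepsilon^{-1/8}\}$ we have $|r_i|\le C\varepsilon^{1/4}F$. On the complement we have $|r_i|\le C\Xi^2\varepsilon^{-2p}$ up to time $\tau$, and this contributes $O(1)$ in expectation.

Optional stopping and Gronwall's inequality give $\mathbb E|m(\sigma)|^{2p}\le C_p$ for all stopping times $\sigma\le\tau$. Applying this to hitting times gives, for every $p$,
$$\mathbb E\sup_{z\le\tau}|m(z)|^p\le C_p,\qquad \mathbb P(\tau<L_0/\varepsilon)=O(\varepsilon^p). \tag{12}$$

*Increments.* Put $\chi=\chi_aE_a$. The process $\mathcal N=\chi m+\int_0^z(iJBm-\chi m')$, stopped at $\tau$, is a martingale. Its increments over intervals of length at most one are bounded in every $L^p$. Also
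$$m(z_2)-m(z_1)=\sqrt\varepsilon\,\big[\mathcal N-\chi m\big]_{z_1}^{z_2}+\int_{z_1}^{z_2}\big(\sqrt\varepsilon\,\chi m'+\varepsilon\,iJ\Theta m\big)dz,$$
and $|m'|\le C\sqrt\varepsilon\,\Xi_{\lfloor z\rfloor}|m|$. For $|z_2-z_1|\ge1$, Burkholder's inequality therefore gives
$$\|m(z_2\wedge\tau)-m(z_1\wedge\tau)\|_p\le C_p\,(\varepsilon|z_2-z_1|)^{1/2}.$$
For $|z_2-z_1|\le1$, the same estimate follows directly from the bound on $m'$.

By Kolmogorov's criterion and (12), $M^\varepsilon$ is tight and $\|M^\varepsilon\|_{C^\gamma}\prec1$ for every $\gamma<\frac12$. The Lipschitz constant of $M^\varepsilon$ is $\prec\varepsilon^{-1/2}$. Interpolating and letting $\gamma\uparrow\frac12$ proves (b) for $M^\varepsilon$.

Since $\operatorname{tr}JB=\operatorname{tr}J\Theta=0$, we have $\det M^\varepsilon=1$. So the inverse is a polynomial in the entries of $M^\varepsilon$, and (b) holds for it too.

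*The limit.* By (11) with $F\in C_c^\infty$, every limit point solves the martingale problem of the linear equation (5). That problem is well posed, which proves (a).

For (c), take $F(t,m)=\mathbb Ef(M(L_0-t)m)$. This function is bounded, has derivatives of polynomial growth, and satisfies $(\partial_t+\mathcal L)F=0$. Take expectations in (11) at time $\tau$ and use (12). ∎

## 5. Random operator estimates

**Lemma 4.** Let $f$ and $F$ be deterministic, square integrable and compactly supported. Write $r=(x,z)$. For every $p$,
$$\Big\|\int fq\Big\|_p\le C_p\|f\|_{L^2},\qquad \Big\|\iint F(r,r')\big(q(r)q(r')-\mathbb E[q(r)q(r')]\big)\Big\|_p\le C_p\|F\|_{L^2}.$$

*Proof.* The joint cumulant of $q(r_1),\dots,q(r_n)$ decays faster than every power of the diameter of $\{z_1,\dots,z_n\}$. To see this, split the points at their largest gap, and replace the variables on one side by an independent copy. The cumulant becomes zero. By Davydov's covariance inequality, each mixed moment changes by $O(\mathrm{mix}(\text{gap})^{1/2})$.

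Take $p$ even. Write the $p$-th absolute moment as the expectation of a product of $p$ factors, and expand it in cumulants as a sum over partitions of the points. Singleton blocks vanish. In the quadratic case, centering removes the partitions in which the two points of one factor form a block. So in both cases every block meets at least two factors.

Divide the strip into cells of unit length. Replace $f$ or $F$ by the array of its $L^1$ norms on cells or pairs of cells. This array has $\ell^2$ norm at most a constant times the $L^2$ norm of the function.

In each block, write the cell indices as one base index plus offsets, and fix the offsets. Each base index then occurs in at least two factors. Each factor, as a function of its base indices, has $\ell^2$ norm at most that of the array. Sum over the base indices one at a time, using
$$\sum_n\prod_{i=1}^m|a_i(n)|\le\prod_{i=1}^m\|a_i\|_{\ell^2}\qquad(m\ge2).$$
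The result is at most the $p$-th power of the array norm. The sum over the offsets converges by the decay of the cumulants. ∎

From now on, assume (I) or (II). Unmarked norms refer to $L^2(\Omega_{L_*})$. Fix $0<\eta<\frac1{10}$, and put
$$\theta=\tfrac12+\eta,\qquad I_n=(n,n+1),\qquad \|a\|_\theta^2=\sum_{0\le n<L_*}\|a\|_{H^\theta(I_n)}^2 .$$
Recall that $H^\theta(I_n)$ is an algebra of bounded functions.

Let $U$ range over the sets $\bigcup_n(n,t_n)\subset(0,L)$ with $t_n\in[n,n+1]$. Put $Q_U=\sqrt\varepsilon\,q\,\mathbf 1_U(\varepsilon z)$.

**Lemma 5.** Let $\mathcal K$ be $K$, $K_g$ or one of their adjoints. For all $L\le L_*$, all $U$ and all $\mathbb C^{2N}$-valued functions $a,b$:

(a) $\|Q_L\|\prec\sqrt\varepsilon$, $\ \|\mathcal K\|\le C\varepsilon^{-1/2}$ and $\|\mathcal KQ_L\mathcal K\|\prec1$.

(b) $\|\mathcal KQ_U\mathcal Ea\|\prec\|a\|_\theta$.

(c) $|\langle Q_U\mathcal Ea,h\rangle|\prec\sqrt\varepsilon\,\|a\|_\theta$.

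(d) $\big|\langle Q_U\mathcal Ea,\mathcal KQ_L\mathcal Eb\rangle-\int_Ua^*\Theta[\mathcal K]b\,dt\big|\prec\sqrt\varepsilon\,\|a\|_\theta\|b\|_\theta$.

The exceptional event does not depend on $a$, $b$ or $U$, so these may depend on the medium in any way.

*Proof.* A union bound gives $\sup_{\Omega_{L_*}}|q|\prec1$. In both cases (I) and (II), Lemma 1 gives
$$|\mathcal K(x,x',s)|\le \frac{C\,w(s)}{1+\varepsilon|s|}\qquad(|s|\le L_*/\varepsilon).$$
The first two claims of (a) follow, the second by Young's inequality.

Let $O_n=(0,d)\times\varepsilon^{-1}I_n$, $\mathcal K_{nm}=\mathbf 1_{O_n}\mathcal K\mathbf 1_{O_m}$ and $\omega_n=(1+|n|)^{-3/2}$. The kernel bound implies
$$\sup_{r\in O_n}\int_{O_m}\big(|\mathcal K(r,r')|^2+|\mathcal K(r',r)|^2\big)dr'\le C\log(1/\varepsilon)\,\omega_{n-m}^2. \tag{13}$$
We claim that
$$\begin{aligned}
\|\mathcal K_{nl}Q_L\mathcal K_{lm}\|_{\rm HS}&\prec\omega_{n-l}\,\omega_{l-m},\\
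\|\mathcal K_{nm}Q_U\mathcal Ea\|&\prec\omega_{n-m}\|a\|_{H^\theta(I_m)},\\
|\langle Q_U\mathcal Ea,\mathbf 1_{O_n}h\rangle|&\prec\sqrt\varepsilon\,\|a\|_{H^\theta(I_n)}\|\mathbf 1_{O_n}h\|,\\
|\langle Q_U\mathcal Ea,\mathcal K_{nm}Q_L\mathcal Eb\rangle^\circ|&\prec\sqrt\varepsilon\,\omega_{n-m}\|a\|_{H^\theta(I_n)}\|b\|_{H^\theta(I_m)}.
\end{aligned}\tag{14}$$
Here $\circ$ means that $q(r)q(r')$ is replaced by $q(r)q(r')-\mathbb E[q(r)q(r')]$.

*Step 1: deterministic data.* Let $U$ and $L$ be fixed, and let $a,b$ be deterministic and bounded by one. Apply Lemma 4 and (13), and use $|O_n|=d/\varepsilon$. In the first two lines, apply the linear bound at each point and then use Minkowski's inequality.

This bounds every $L^p$ norm of each left side of (14) by the corresponding right side, with the $H^\theta$ norms omitted, times $C_p\log(1/\varepsilon)$. For example, the kernel of the quadratic form in the last line has $L^2$ norm at most $C\varepsilon\,(\varepsilon^{-1}\log(1/\varepsilon))^{1/2}\omega_{n-m}$.

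*Step 2: all $a,b$.* On $I_n$, expand $a=\sum_{i\ge0}\hat a_i\cos(\pi i(t-n))$. By Cauchy–Schwarz,
$$\sum_i(1+i)^{\eta/2}|\hat a_i|\le C\|a\|_{H^\theta(I_n)}.$$
Let $Y_i$ be the left side of the second or third line of (14), with $a$ equal to the $i$-th cosine times a coordinate vector. For $p>2/\eta$,
$$\mathbb E\sup_i\,(1+i)^{-p\eta/2}Y_i^p\le\sum_i(1+i)^{-p\eta/2}\,\mathbb EY_i^p\le C\sup_i\mathbb EY_i^p .$$
So the moment bounds of Step 1 hold for the supremum over the unit ball of $H^\theta$. For the last line, use the same argument with two cosine indices.

*Step 3: all blocks and endpoints.* Each quantity in (14) involves at most two endpoints of $U$ and $(0,L)$. Restrict these to a grid of mesh $\varepsilon^2$. There are then polynomially many choices of blocks and endpoints, so Markov's inequality gives (14) for all of them at once.

Rounding an endpoint to the grid changes $Q$ by a multiplier $\delta Q$ supported on a $z$-interval of length at most $\varepsilon$. On one block,
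$$\|\delta Q\,\mathcal Ea\|\prec\varepsilon\|a\|_\infty,\qquad \|Q_U\mathcal Ea\|\prec\|a\|_\infty .$$
By (13),
$$\|\mathcal K_{nm}\|\prec\varepsilon^{-1/2}\omega_{n-m},\qquad \|\mathcal K_{nl}\,\delta Q\,\mathcal K_{lm}\|_{\rm HS}\prec\varepsilon^{3/2}\omega_{n-l}\,\omega_{l-m}.$$
So the rounding errors obey the bounds in (14). The same estimates apply to the covariance term in the last line, since $\mathbb E\sup_{\Omega_{L_*}}|q|^2\prec1$. This proves (14).

Since $\omega\in\ell^1$, summation over blocks proves (a), (b), (c) and the centered part of (d).

*Step 4: the covariance term in (d).* Replace $a$ by $a\mathbf 1_U$ and $b$ by $b\mathbf 1_{(0,L)}$, extended by zero to $\mathbb R$. We keep the notation $\|\cdot\|_\theta$ for the norms before truncation. These functions have at most two jumps per unit interval. Hence
$$\|b(\cdot-t)-b\|_{L^2(\mathbb R)}\le C|t|^{1/2}\|b\|_\theta, \tag{15}$$
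and likewise for $a$. The covariance term equals
$$\sum_{j,l}\iint\overline{a_j(t)}\,b_l(t-\varepsilon s)\,e^{i(\beta_l-\beta_j)t/\varepsilon}\,\kappa_{jl}(s)\,ds\,dt .$$
Here the deterministic functions $\kappa_{jl}$ satisfy $|\kappa_{jl}(s)|\le Cw(s)(1+|s|)^{-2}$ and $\int\kappa_{jj}=\Theta[\mathcal K]_j$.

By (15), replacing $b_l(t-\varepsilon s)$ by $b_l(t)$ costs at most $C\sqrt\varepsilon\|a\|_\theta\|b\|_\theta$. The terms with $j=l$ then give $\int_Ua^*\Theta[\mathcal K]b$.

For $j\ne l$, shifting $t$ by $\pi\varepsilon/|\beta_l-\beta_j|$ reverses the sign of the exponential. So (15) bounds these terms by $C\sqrt\varepsilon\|a\|_\theta\|b\|_\theta$ as well. ∎

## 6. Proof of Theorem 1

For $t\in[n,n+1]$, put $M_n(t)=M^\varepsilon(t)M^\varepsilon(n)^{-1}$. By stationarity, $M_n(n+\cdot)$ has the law of $M^\varepsilon$, up to conjugation by a deterministic diagonal unitary matrix. Also $C^{\theta'}\subset H^\theta$ for $\theta'>\theta$. So Proposition 3(b) and a union bound give, for all $L\le L_*$ and $n<L$,
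$$\sup_{I_n}\|M_n^{\pm1}\|\prec1,\qquad \|M_n(\cdot\wedge L)^{\pm1}\|_{H^\theta(I_n)}\prec\varepsilon^{-\eta}. \tag{16}$$
Let $m=\lceil L\rceil$ and $\ell_n=\min(n,L)$.

**Lemma 6 (stability).** Suppose that $W_{n+1}=M_n(\ell_{n+1})(W_n+Y_n)$ for $0\le n<m$. Put $\alpha'=P_+W_0+P_-W_m$. Then
$$\sum_n|W_n|^2\prec|\alpha'|^2+\sum_n|Y_n|^2 .$$

*Proof.* In case (I), $m$ is bounded and $|W_n-M^\varepsilon(\ell_n)W_0|\prec\sum_i|Y_i|$. By (8) and (16), $\|(P_++P_-M^\varepsilon(L))^{-1}\|\prec1$. This bounds $W_0$, and hence every $W_n$.

In case (II), put $W_n'=W_n+Y_n$. By (7), $\Phi(W_{n+1})\le\Phi(W_n')$ for all $n$. For $n\le m-2$ the interval has unit length, so
$$\Phi(W_{n+1})\le\Phi(W'_n)-c|W_n'|^2,\qquad c=\Lambda_*\big/\max_n\sup_{I_n}\|M_n^{-1}\|^2 .$$
Note that $c^{-1}\prec1$. We also have
$$\Phi(W_n')-\Phi(W_n)\le2|W'_n||Y_n|+|Y_n|^2,\qquad \Phi(W_m)-\Phi(W_0)=|W_0|^2+|W_m|^2-2|\alpha'|^2 .$$
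Summing over $n$ gives
$$|W_m|^2+c\sum_{n\le m-2}|W_n'|^2\le2|\alpha'|^2+\sum_n\big(2|W_n'||Y_n|+|Y_n|^2\big).$$
Since $|W'_{m-1}|\prec|W_m|$, Cauchy–Schwarz completes the proof. ∎

Now let $u$ be the exact solution and write $X=X^\varepsilon$. Extend $X$ by $X(L)$ on $[L,m]$ and by zero beyond $m$. It is piecewise $H^1$, so
$$Z=1+\|X\|_\theta$$
is finite. We bound all errors in terms of $Z$, and then bound $Z$.

**Step 1: the non-guided field.** Put $v=h+KQ_Lu$ on $\Omega_{L_*}$. By (3), $u=\mathcal EX+v$ on $\Omega_L$. Therefore
$$v=h+KQ_L\mathcal EX+KQ_Lv. \tag{17}$$
Lemma 5(a) gives $\|KQ_L\|\prec1$ and $\|(KQ_L)^2\|\prec\sqrt\varepsilon$. So
$$(1-KQ_L)^{-1}=(1+KQ_L)\big(1-(KQ_L)^2\big)^{-1}$$
has norm $\prec1$. By Lemma 5(b),
$$\|v\|\prec Z. \tag{18}$$
By (17), for any $a$ and $U$,
$$\langle Q_U\mathcal Ea,v\rangle=\langle Q_U\mathcal Ea,h\rangle+\langle Q_U\mathcal Ea,KQ_L\mathcal EX\rangle+\langle K^*Q_U\mathcal Ea,Q_Lv\rangle .$$
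Apply Lemma 5(c) to the first term and Lemma 5(d) to the second. For the third, use Lemma 5(a), (b) and (18). We get
$$\Big|\langle Q_U\mathcal Ea,v\rangle-\int_Ua^*\Theta X\,dt\Big|\prec\sqrt\varepsilon\,\|a\|_\theta\,Z. \tag{19}$$

**Step 2: the defect in the reduced equation.** Differentiating the definition of $X$ gives, on $(0,L)$,
$$X'=iJ\big(\varepsilon^{-1/2}B(t/\varepsilon)X+f\big),\qquad f_j(t)=\varepsilon^{-1/2}\int_0^d(\bar e_jqv)(x,t/\varepsilon)\,dx .$$
Here $\|f\|_{L^2(0,L)}\prec\|v\|\prec Z$, and $\int_Ua^*f\,dt=\langle Q_U\mathcal Ea,v\rangle$.

On $I_n$ with $n<m$, define
$$Y(t)=M_n(t\wedge L)^{-1}X(t)-X(n),$$
and put $Y=0$ beyond $m$. Endpoint values are taken from inside each $I_n$. Then $Y(n)=0$, and $Y'=iM_n^{-1}J(f-\Theta X)$ for $t<L$. In particular, the piecewise derivative satisfies $\|Y'\|_{L^2}\prec Z$.

Choose $t_n\in[n,\ell_{n+1}]$ at which $|Y|$ is maximal on $\overline{I_n}$, and put $\varrho^2=\sum_n|Y(t_n)|^2$. Take $U=\bigcup_{n<m}(n,t_n)$ and
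$$a(t)=\big(iM_n(t\wedge L)^{-1}J\big)^*Y(t_n)\qquad(t\in I_n,\ n<m),$$
with $a=0$ beyond $m$. Then $\varrho^2=\int_Ua^*(f-\Theta X)\,dt$, and $\|a\|_\theta\prec\varepsilon^{-\eta}\varrho$ by (16). So (19) yields
$$\varrho\prec\varepsilon^{1/2-\eta}Z. \tag{20}$$
Since $\|Y\|_{L^2}\le\varrho$, interpolation between $L^2$ and $H^1$ gives
$$\|Y\|_\theta\prec\varepsilon^{(1/2-\eta)^2}Z. \tag{21}$$

**Step 3: closing the estimate.** Apply Lemma 6 with $W_n=X(\ell_n)$, where $Y_n$ is the value of $Y$ at the right end of $I_n$. By (3), $\alpha'=\alpha$. Hence $\sum_n|X(\ell_n)|^2\prec1+\varrho^2$.

On $I_n$ we have $X=M_n(\cdot\wedge L)(X(n)+Y)$. By (16), (20) and (21),
$$Z\prec\varepsilon^{-\eta}\big(1+\varepsilon^{(1/2-\eta)^2}Z\big).$$
Since $(\frac12-\eta)^2>\eta$ and $Z$ is finite, the last term can be absorbed. Thus
$$Z\prec\varepsilon^{-\eta},\qquad \|v\|\prec\varepsilon^{-\eta},\qquad \varrho\prec\varepsilon^{1/2-2\eta}.$$
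Apply Lemma 6 again, now to $X-\widetilde X^\varepsilon$. This function has the same defects $Y_n$, and $\alpha'=0$. With (16), we obtain
$$\Big(\sum_n\sup_{[n,\ell_{n+1}]}|X-\widetilde X^\varepsilon|^2\Big)^{1/2}\prec\varepsilon^{1/2-2\eta}. \tag{22}$$
Also $u-\mathcal E\widetilde X^\varepsilon=v+\mathcal E(X-\widetilde X^\varepsilon)$ has norm $\prec\varepsilon^{-2\eta}$ on $\Omega_L$. As $\eta$ is arbitrarily small, the first two assertions of the theorem follow.

**Step 4: the radiated power.** We have $\int g\,d\mu^\varepsilon=\langle Q_Lu,K_gQ_Lu\rangle$. Substitute $u=\mathcal EX+v$.

* By Lemma 5(d), the term quadratic in $X$ differs from $\int_0^LX^*\Theta[K_g]X\,dt$ by $\prec\sqrt\varepsilon Z^2$.
* By Lemma 5(a) and (b), applied to $K_g$ and $K_g^*$, the two mixed terms are $\prec\sqrt\varepsilon Z^2$.
* The term quadratic in $v$ is at most $\|Q_L\|^2\|K_g\|\|v\|^2\prec\sqrt\varepsilon Z^2$.

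Finally, (22) and $\|X\|_{L^2}\le CZ$ allow us to replace $X$ by $\widetilde X^\varepsilon$ at a cost $\prec\varepsilon^{1/2-3\eta}$. Since $\Theta[K_g]_j=\int g\lambda_j$ and $\eta$ is arbitrarily small, the theorem is proved. ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

**(a)** Theorem 1 gives $\sup_{L\le L_*}\|S^\varepsilon-\widetilde S^\varepsilon\|\prec\sqrt\varepsilon$. The map $\mathcal S$ is rational with denominator $\det m_{--}$, and this has modulus at least one by (8). So Proposition 3(a) gives convergence in law.

For the rate, we may assume that $f$ has compact support, because all the scattering matrices are contractions. Multiply $f\circ\mathcal S$ by a smooth function of $|\det m_{--}|^2$ that vanishes on $[0,\frac12]$ and equals one on $[1,\infty)$. Proposition 3(c) applies to this product. Also $\mathbb E|f(S^\varepsilon)-f(\widetilde S^\varepsilon)|\le C\varepsilon^{1/2-\delta}$.

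**(b)** Theorem 1 and Proposition 3(a) give the joint convergence of $X^\varepsilon$ and any finite family of integrals $\int g\,d\mu^\varepsilon$ with $g$ smooth. The choice $g=1$ gives tightness of the measures. Smooth functions are dense in $C[-k,k]$, so the limit is identified.

**(c)** We use only (7), so the argument applies both to the reduced equation and to the limit. Let $X_L$ solve the boundary value problem on $[0,L]$, with $\alpha=P_+\alpha$ and $|\alpha|=1$. Then $\Phi(X_L(0))\le1$, $\Phi(X_L(L))=|T\alpha|^2$, and
$$\tfrac{d}{dt}\Phi(X_L)\le-\Lambda_*|X_L|^2\le-\Lambda_*\Phi(X_L).$$
Therefore $\|T(L)\|^2\le e^{-\Lambda_*L}$ and $\int_0^L|X_L|^2\le1/\Lambda_*$. With Theorem 1, this proves the bound on $T^\varepsilon$.

For $L'\ge L$, the difference $W=X_{L'}-X_L$ satisfies $P_+W(0)=0$. Put $\Psi=-\Phi(W)$. Then $\Psi(0)=|W(0)|^2$ and $\Psi'\ge\Lambda_*|W|^2\ge\Lambda_*\Psi$. Hence $|W(t)|^2\ge e^{\Lambda_*t}|W(0)|^2$. Since $\int_0^L|W|^2\le4/\Lambda_*$, we obtain
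$$\|R(L')-R(L)\|^2\le\frac4{e^{\Lambda_*L}-1}.$$
So $R_\infty$ exists.

The same bound holds for the reduced reflection matrix $\widetilde R^\varepsilon$, uniformly in $\varepsilon$. Letting first $\varepsilon\to0$ and then $L\to\infty$ shows that $\widetilde R^\varepsilon(L_\varepsilon)\to R_\infty$ in law. Theorem 1(II) transfers this to $R^\varepsilon(L_\varepsilon)$. ∎

### Proof of Theorem 3

By (6), $\mathbb E[H_{jl}(1)\overline{H_{jl'}(1)}]=\Gamma_{jl}\delta_{ll'}$. So $X=Mv$ satisfies
$$d[X_j,\overline{X_j}]=\sum_l\Gamma_{jl}|X_l|^2\,dt. \tag{23}$$
Compute the brackets of the entries of $M$ as almost sure limits along a fixed sequence of partitions. By sesquilinearity, (23) then holds almost surely for all $v$ at once.

**(a)** Now put $M_n(t)=M(t)M(n)^{-1}$, and let $\zeta_n$ be the least eigenvalue of $\int_n^{n+1}M_n^*\Lambda M_n\,dt$. The $\zeta_n$ are independent and identically distributed.

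Suppose $\zeta_0=0$. Then some $X=Mv$ with $v\neq0$ has $X_l\equiv0$ on $[0,1]$ whenever $\Lambda_l>0$. By (23), this vanishing spreads along the edges of the graph. So $X\equiv0$, a contradiction. Hence $\zeta_0>0$ almost surely.

For unit incidence from the left, $\Phi_t=\Phi(X^0(t))$ decreases from at most one to $|T\alpha|^2$. For $n+1\le L$,
$$\Phi_n-\Phi_{n+1}\ge\zeta_n|X^0(n)|^2\ge\zeta_n\Phi_{n+1}.$$
Thus $\|T(L)\|^2\le\prod_{n<\lfloor L\rfloor}(1+\zeta_n)^{-1}$. Taking expectations proves (a).

**(b)** By Lemma 2 and Theorem 2(a), $\det T=\det S_{--}=1/\det M_{--}$. Put $R'=M_{+-}M_{--}^{-1}$ and $d\widehat H=dH_{--}+dH_{-+}R'$. Itô's formula gives
$$d\log\det M_{--}=-i\operatorname{tr}d\widehat H+\sum_{j<0}A_j\,dt+\tfrac12\operatorname{tr}(d\widehat H\,d\widehat H).$$
In the last trace, every term containing $R'$ has a nonzero total frequency in (6), so it vanishes. The trace therefore equals $\sum_{j,l<0}\Gamma_{jl}\,dt$. For $j<0$,
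$$2\operatorname{Re}A_j=\Lambda_j-\sum_{l<0}\Gamma_{jl}+\sum_{l>0}\Gamma_{jl}.$$
Hence $\log|\det M_{--}(L)|^2-\vartheta L$ is a continuous local martingale starting at zero. Its bracket is $O(L)$, because $\|R'\|\le1$ by (8). Both claims follow.

**(c)** Assume (10). Then $H$ is block diagonal, so $T=M_{++}$. For $j>0$ we have $2\operatorname{Re}A_j=-\Lambda_j^c-\sum_{n>0}\Gamma_{jn}$. Itô's formula and (23) give (9).

Conversely, let $\alpha$ be the $l$-th coordinate vector, with $l>0$. By (7),
$$1-|T\alpha|^2=|R\alpha|^2+\int_0^L(X^0)^*\Lambda X^0\,dt .$$
As $L\to0$, $X^0\to\alpha$ uniformly on $[0,L]$. Also $L^{-1/2}R=-L^{-1/2}M_{--}^{-1}M_{-+}$ converges in law to $iH_{-+}(1)$. By Fatou's lemma,
$$\liminf_{L\to0}\frac{1-\mathbb E|T\alpha|^2}{L}\ge\sum_{j>0}\Gamma_{-j,l}+\Lambda_l .$$
If (9) holds, the left side equals $\Lambda_l^c$. Since $\Lambda_l=\Lambda^c_l+\int_{-k}^0\lambda_l$, this forces (10).

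**(d)** For this covariance, $\lambda_j(\beta)$ is a strictly positive factor times
$$\mathbb E\Big(\int_0^d\phi_j(x)\,y(x,\gamma)\,q(x,0)\,dx\Big)^2,\qquad\gamma=\beta^2 .$$
This expectation is entire in $\gamma$. Suppose it vanishes identically. Then, almost surely, $\phi_j\,q(\cdot,0)\mathbf 1_{(0,d)}$ is orthogonal to all eigenfunctions and generalized eigenfunctions, so it is zero. Since $\phi_j$ has finitely many zeros in $[0,d]$, this gives $q=0$, which is excluded. Hence the zeros of $\lambda_j$ are isolated. ∎
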